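# Automorphisms and definability in the lattices of semigroup pseudovarieties and varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that duality is the only non-trivial automorphism of the lattice of pseudovarieties of finite semigroups. We also prove the Ježek–McKenzie definability conjecture well beyond the locally finite case. In particular, we prove it for all finitely based varieties that are generated by monoids or by regular semigroups, or whose nilsemigroups are locally finite, or that contain a certain three-element semigroup. For the lattice of all semigroup varieties, one explicitly described type of identity remains untreated.

## 1. Introduction

Let SEM be the lattice of semigroup varieties, FG its ordered subset of varieties generated by a finite semigroup, and PV the lattice of pseudovarieties of finite semigroups. Reversing multiplication gives an automorphism $\partial\colon V\mapsto V^\partial$ of each. An element $V$ is *definable up to duality* if the set $\{V,V^\partial\}$ is first-order definable.

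**Previous results.** The study of definability in lattices of varieties goes back to Tarski and McKenzie. Ježek [3] settled it for the lattice of all varieties of a given type. Ježek and McKenzie [4] conjectured that every finitely based semigroup variety is definable up to duality in SEM. They proved definability up to duality for finitely based *locally finite* varieties and for finitely generated varieties. This is the best general result known to us. Vernikov [10] gave explicit formulas for many particular varieties and sets of varieties.

Whether SEM has a non-trivial automorphism other than $\partial$ is recorded as open in [2, §2.2]. Such rigidity can fail: the lattice of commutative semigroup varieties has non-trivial automorphisms [5, 1]. We know of no earlier determination of the automorphisms of PV. The theorem of [4] does not give one, since an automorphism of PV need not a priori extend to SEM.

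**New results.** Our first theorem solves the finite version of the problem completely.

**Theorem A.** *Every element of* FG *is definable up to duality in the ordered set* FG. *The only automorphisms of* PV *are the identity and $\partial$. The same holds for the lattice of locally finite semigroup varieties.*

To state the second theorem we need some terminology.

- $P=\{e,a,0\}$ is the semigroup with $e^2=e$, $ea=a$ and all other products $0$.
- A semigroup is *weakly reductive* if $a=b$ whenever $ax=bx$ and $xa=xb$ for all $x$. Monoids and regular semigroups are weakly reductive.
- $\operatorname{Nil}(V)$ is the largest nil-subvariety of a periodic variety $V$.
- An identity is *regular* if its two sides contain the same letters.
- A word $u$ *divides* $v$, written $u\le v$, if $v=a\,\xi(u)\,b$, where $\xi$ substitutes non-empty words for letters and $a,b$ may be empty.

Call an identity $u\approx v$ *exceptional* if it has all four of the following properties: it is regular; it fails in both $P$ and $P^\partial$; one side strictly divides the other; and it holds in some nilsemigroup in which $u$ is not identically zero.

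**Theorem B.** *Let $\mathcal C$ be the class of varieties $V$ satisfying at least one of the following conditions:*

1. *$V$ contains $P$ or $P^\partial$;*
2. *$V$ is generated by weakly reductive semigroups;*
3. *$V$ contains all commutative semigroups, or $V$ is periodic and $\operatorname{Nil}(V)$ is generated by finite semigroups;*
4. *$V$ can be defined by non-exceptional identities.*

*Then:*

*(a) every finitely based member of $\mathcal C$ is definable up to duality in* SEM;

*(b) for every automorphism $\varphi$ of* SEM, *one of $\varphi$ and $\partial\varphi$ fixes every member of $\mathcal C$;*

*(c) an automorphism of* SEM *that fixes every nil-variety is the identity.*

Condition 3 alone covers all locally finite varieties and all completely regular varieties. We do **not** settle the Ježek–McKenzie conjecture, or the automorphism question for SEM, in full. Exceptional identities are the only case left.

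**Method.** We start from the key construction of Shaprynskiĭ, Skokov and Vernikov [8, Lemmas 3.3 and 3.4]. Take pairwise incomparable words with the same letters and make every word strictly above them zero. An identity between these words can then be imposed with no side effects, and the join of $V$ with the resulting variety reveals whether $V$ satisfies that identity. In [8] this is used to refute cancellability. We use it as a first-order test for identities.

The test cannot see an identity in which one side strictly divides the other. The main new step, in Section 5, reaches such identities by appending suffixes that can afterwards be cancelled.

Coding words by 0-reduced varieties goes back to [3, 4], and describing nilpotent varieties by congruences of group actions goes back to [11]. In SEM, the definability of nilpotent varieties is contained in [4]. We prove it here because we also need it in FG, with a fixed orientation.

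## 2. Preliminaries

Throughout, $L$ is either SEM or FG. Joins in FG are joins in SEM. A meet that exists in FG is the intersection, because a locally finite variety is generated by its finite members. Nilpotent varieties are finitely based and belong to FG.

We use the following standard facts; see [9].

- The atoms of $L$ are ZM (null semigroups), SL (semilattices), LZ and RZ (left and right zero semigroups), and the varieties of abelian groups of prime exponent.
- A variety is nil if and only if it contains no atom other than ZM.
- A variety omits ZM if and only if it satisfies $x\approx x^{m+1}$ for some $m\ge1$. These varieties form a modular lattice [6, 7].
- SL is a neutral element of SEM [12]. Hence a variety $V$ omitting SL is determined, among such varieties, by $V\vee\mathrm{SL}$. Also $\operatorname{Nil}(V\vee \mathrm{SL})=\operatorname{Nil}(V)$ for periodic $V$.
- A non-periodic variety contains all commutative semigroups. Its identities preserve length, so it is the join of its nilpotent subvarieties.

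### Words

Write $|w|$ for the length of a word and $\operatorname{con}(w)$ for its set of letters. A word is *linear* if no letter is repeated. Two words divide each other exactly when they differ by a renaming of letters; we then call them *equivalent*. Equivalence classes are called *patterns*. Inequivalent words of the same length and content are incomparable. As usual, $w\approx0$ says that every value of $w$ is a zero element.

Let $\tau(w)$ be the last letter of $w$ if that letter occurs only once in $w$, and let $\tau(w)=*$ otherwise. Direct evaluation shows that
$$P\models u\approx v\iff \operatorname{con}(u)=\operatorname{con}(v)\ \text{ and }\ \tau(u)=\tau(v).$$

**Lemma 2.1.** *If a nilpotent variety satisfies $p\approx q$, and either this identity is not regular or $p<q$, then the variety satisfies $p\approx0$ and $q\approx 0$.*

*Proof.* If a letter occurs on one side only, substitute a long word for it. Otherwise $q=h(p)$, where $h(w)=a\,\xi(w)\,b$ and $|q|>|p|$. The map $h$ sends each word of content $\operatorname{con}(p)$ to a longer word of the same content, and $p\approx h^k(p)$ holds for all $k$. ∎

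### Languages

Let $\varepsilon$ be a regular identity $u\approx v$. A language $K$ over a finite alphabet is *$\varepsilon$-closed* if
$$a\,\xi(u)\,b\in K\iff a\,\xi(v)\,b\in K$$
for all $a,b,\xi$. The syntactic semigroup $\operatorname{Syn}(K)$ satisfies $\varepsilon$ exactly when $K$ is $\varepsilon$-closed. It is finite when $K$ is rational. If $K$ is finite, then $\operatorname{Syn}(K)$ is nilpotent, and it satisfies $w\approx 0$ exactly when $w$ divides no word of $K$.

### Layers

For a finite down-set $D$ of patterns, let $Z(D)$ be the nilpotent variety defined by the identities $w\approx0$ with $w\notin D$. Its non-trivial identities are those with both sides outside $D$.

Let $p_1,\dots,p_k$ be pairwise incomparable words with the same content $A$. Their *layer* is
$$W=\{\sigma p_i:\sigma\in\operatorname{Sym}(A),\ 1\le i\le k\}.$$
The group $\operatorname{Sym}(A)$ acts freely on $W$. The letter $\rho$ will denote an invariant equivalence relation on $W$, and $\langle p,q\rangle$ the least such relation containing $(p,q)$. For a variety $V$ put
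$$\rho_V=\{(p,q)\in W\times W: V\models p\approx q\}.$$
Let $D$ be the set of patterns dividing some $p_i$, and let $D_0=D\setminus\{p_1,\dots,p_k\}$.

**Lemma 2.2.** *For each $\rho$ there is a nilpotent variety $N_\rho$ whose non-trivial identities are those with both sides outside $D$, together with the renamings of non-trivial pairs in $\rho$. Moreover:*

*(i) the $N_\rho$ are exactly the varieties between $Z(D_0)$ and $Z(D)$ that satisfy none of the identities $p_i\approx0$;*

*(ii) for every variety $V$, the largest $N_\rho$ contained in $V\vee N_{W\times W}$ is $N_{\rho_V}$.*

*Proof.* Let $(p,q)\in\rho$ and $h(w)=a\,\xi(w)\,b$. If $a,b$ are empty and $\xi$ maps $A$ injectively to letters, then $(h(p),h(q))$ is a renaming of $(p,q)$. Otherwise $h(p)>p$ and $h(q)>q$, so both words lie outside $D$. Hence the stated identities form a fully invariant congruence.

(i) Each $N_\rho$ has these properties. Conversely, let $N$ have them. A non-trivial identity of $N$ has both sides outside $D_0$. If one side is in $D$, then neither side is zero in $N$. So both sides are in $D$, and the identity is regular by Lemma 2.1. Thus $N=N_{\rho_N}$.

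(ii) Every pair in $\rho_V$ is an identity of the join. Every non-trivial identity of the join is a renaming of such a pair or has both sides outside $D$. So the join contains $N_\rho$ if and only if $\rho_V\subseteq\rho$. ∎

## 3. Words and arithmetic inside $L$

**Lemma 3.1.** *The variety* ZM, *the set of nilpotent varieties, and the set of varieties $Z(D)$ are definable in $L$ without parameters.*

The uses of modularity and of joins with group varieties below follow ideas in [10].

*Proof.* The top of every pentagon sublattice of $L$ contains ZM, by the modularity result quoted above. There is also a pentagon of nilpotent varieties. Indeed, in the layer of $xy^3,\ yxy^2,\ y^2xy,\ y^3x$, the relations containing the orbit partition form the partition lattice of a four-element set. So ZM is the only atom below the top of every pentagon.

In FG, the nilpotent varieties are those containing no atom other than ZM. In SEM, the set of nilpotent varieties is definable by [10, §3].

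We claim that a nilpotent variety $N$ has the form $Z(D)$ if and only if, for every $C\in L$ omitting ZM, every nilpotent subvariety of $N\vee C$ lies in $N$.

If $N\models w\approx0$ and $C\models x\approx x^{m+1}$, then $N\vee C\models w\approx w^{m+1}$. So its nilpotent subvarieties satisfy $w\approx0$. This proves necessity.

Conversely, let $D$ be the set of patterns that are not zero in $N$, so that $N\subseteq Z(D)$. Up to renaming, $N$ has only finitely many non-trivial identities with a side in $D$. Free groups are residually finite, so some finite group $G$ violates all of them. Then $Z(D)\subseteq N\vee\operatorname{var}G$, and the condition gives $N=Z(D)$. ∎

Identify a pattern $w$ with $Z(\{u:u\le w\})$. These are the join-irreducible members of the lattice of all $Z(D)$, so the ordered set of patterns is definable. The relation "the nilpotent variety $N$ satisfies $w\approx0$" is also definable: it says that $N\subseteq Z(D)$ for some $D$ omitting $w$.

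The patterns of length $n$ form the lattice of partitions of the positions $\{1,\dots,n\}$. Its least element is linear. Its atoms are the patterns $e^n_{ij}$, $i<j$, in which only positions $i$ and $j$ carry the same letter.

A pattern $w$ is linear if and only if $w<w'$ for some $w'$ whose divisors form a chain. For linear $w$, take a longer linear word. If $w<w'$ and $w$ is not linear, there are two cases. If $|w'|>|w|$, then $w$ is incomparable with the linear divisor of length $|w'|$. If $|w'|=|w|$, then $w'$ lies above two atoms of that length.

Identify the positive integer $n$ with the linear pattern of length $n$. The length of a pattern is then definable, as its largest linear divisor. Hence $xx$ is definable. So is the pair $\{xxy,\,yxx\}$ of atoms of length 3 above $xx$.

**Convention.** From now on, *definable* means definable in $L$ with the single parameter $\mathbf c=xxy$.

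Since $\{\mathbf c,\mathbf c^\partial\}$ is definable without parameters, every definable element is definable up to duality without parameters. Also, for any automorphism $\varphi$, one of $\varphi$ and $\partial\varphi$ fixes $\mathbf c$ and therefore preserves every definable relation.

**Lemma 3.2.** *Every arithmetical relation between positive integers and patterns is definable.*

*Proof.* The pattern $e^{m+1}_{m,m+1}$ is the only atom of length $m+1$ that is above $xx$ and not above $xxy$. The atoms of length $n$ above $xx$ are the $e^n_{i,i+1}$, and
$$e^{m+1}_{m,m+1}\le e^n_{i,i+1}\iff m\le i.$$
So $e^n_{i,i+1}$ is a definable function of $n$ and $i$.

Let $b_{ij}$ be the join, among patterns of length $n$, of the $e^n_{k,k+1}$ with $i\le k<j$. Then $e^n_{ij}$ is the only atom that is below $b_{ij}$ but below neither $b_{i+1,j}$ nor $b_{i,j-1}$. Thus the relation "positions $i$ and $j$ of $w$ carry the same letter" is definable.

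We can therefore quantify over partitions of initial segments of the integers, and over finite sets, which occur as blocks. Two disjoint finite sets have the same size when some partition matches their elements in pairs. Arbitrary finite sets can be compared through a third set disjoint from both. So cardinality is definable.

Addition is now defined by disjoint union, and multiplication by partitions with a given number of blocks of a given size. Finally, the Gödel number of a pattern is definable from its length and its relation of equal positions. ∎

Fix a Gödel numbering of identities. Call an arithmetical set $\mathcal F$ of identities *readable* if the following relation between $n$ and $V\in L$ is definable:

> $n$ is the number of an identity from $\mathcal F$ that holds in $V$.

Finite unions and arithmetical subsets of readable sets are readable. If $\mathcal F$ is readable, so is its mirror image $\mathcal F^\partial$, because $\mathbf c^\partial$ is definable. A single identity is readable if its singleton is.

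By Lemma 2.2, for layers of one or two words, the family of all $N_\rho$ and the map $V\mapsto N_{\rho_V}$ are definable uniformly from the patterns. Since $V\models p\approx q$ means $\langle p,q\rangle\subseteq\rho_V$, **to read $p\approx q$ it suffices to define $N_{\langle p,q\rangle}$.**

In the layer of two incomparable words $p,q$, call the relations $\langle p,\pi q\rangle$ with $\pi\in\operatorname{Sym}(A)$ *matchings*. They are the minimal relations that link the two orbits. A relation $\rho$ links the orbits exactly when every subvariety of $N_\rho$ satisfying $p\approx0$ also satisfies $q\approx0$. So the set of matchings is uniformly definable, and what remains is to single out $\pi=1$.

## 4. A first readable family

Let $\mathcal F_0$ consist of the regular identities whose sides are inequivalent, have equal length, and each end with the square of a letter.

**Lemma 4.1.** *$\mathcal F_0$ is readable.*

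*Proof.* Let $p\approx q$ be in $\mathcal F_0$, with content $A=\{x_1,\dots,x_n\}$. Put $d=yx_1\cdots x_n$, where $y$ is a new letter. We show that $\langle p,q\rangle$ is the only matching $\rho$ with the following property:

> every nilpotent $V$ with $\rho\subseteq\rho_V$ that satisfies $qd\approx0$ also satisfies $pd\approx0$.

By Lemma 3.2, this property is definable uniformly in the number of the identity. Clearly $\langle p,q\rangle$ has it.

Let $\pi\ne1$ and $K=\{pd,\ (\pi q)d\}$. No square factor of a word of $K$ ends inside $d$, since such a factor cannot contain $y$. Every instance of $p$ or $\pi q$ ends with a square. So an instance occurring in a word of $K$ is the whole prefix of length $|p|$. As $p$ and $\pi q$ are incomparable, the substitution is the identity on $A$. Thus $K$ is closed under $p\approx\pi q$.

If $qd$ divided a word of $K$, the substitution would send letters to letters and fix $d$. It would then fix $A$, giving $q=p$ or $q=\pi q$. Both are false. So $\operatorname{Syn}(K)$ satisfies $p\approx\pi q$ and $qd\approx0$, but not $pd\approx0$. ∎

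It follows that SL is definable. It is the only atom other than ZM that satisfies the identity $xxyy\approx yxxx$, which lies in $\mathcal F_0$.

**Lemma 4.2.** *Let $p\approx q$ be a non-trivial regular identity and $z$ a new letter. If a semigroup satisfies all consequences of $p\approx q$ lying in $\mathcal F_0$, then it satisfies $pz^a\approx qz^b$ for some $a,b\ge1$. Dually, $\mathcal F_0^\partial$ yields $z^ap\approx z^bq$.*

*Proof.* Let $p'\approx q'$ be a copy of the identity in new letters, let $g$ be the product of these new letters, and let $y$ be a further new letter. The consequence
$$p\,q'g\,yy\approx q\,p'g\,yy$$
is regular and has sides of equal length. A renaming taking one side to the other would fix every new letter, forcing $p'=q'$. So this identity lies in $\mathcal F_0$. Now substitute $z$ for all the new letters. ∎

## 5. All identities of $P$ are readable

**Lemma 5.1 (transfer).** *Let $\mathcal F$ be readable and let $\mathcal G$ be an arithmetical set of regular identities. Suppose that for each $\varepsilon\in\mathcal G$, each finite alphabet $A$ and each $\varepsilon$-closed $K\subseteq A^+$, there is a semigroup $S_K\models\varepsilon$, finite if $K$ is rational, with the following property:*

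> $(*)$ *if $p\approx q$ is a non-trivial regular identity over $A$, $p\in K$, and $S_K$ satisfies all consequences of $p\approx q$ lying in $\mathcal F$, then $q\in K$.*

*Then $\mathcal G$ is readable.*

*Proof.* For a semigroup $S$, let $\mathcal U(S)$ be the set of all $U\in L$ such that $\mathrm{SL}\subseteq U$ and every identity from $\mathcal F$ that holds in $U$ holds in $S$.

If $L=\mathrm{SEM}$, a *test semigroup* for $\varepsilon$ is the free semigroup of countable rank in the variety defined by $\varepsilon$. If $L=\mathrm{FG}$, it is any finite semigroup satisfying $\varepsilon$. We claim that, for $V\in L$,
$$V\models\varepsilon\iff\text{for some test semigroup }S,\text{ every member of }\mathcal U(S)\text{ contains }V.$$
The right side is definable by Lemma 3.2, because equational consequence and satisfaction in a finite multiplication table are arithmetical.

If the right side holds, then $V\subseteq\operatorname{var}S\vee\mathrm{SL}$, and this variety satisfies $\varepsilon$.

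Conversely, let $V\models\varepsilon$. For finite $A$, each class $K$ of $A^+$ modulo the identities of $V$ is $\varepsilon$-closed. Suppose that $\operatorname{var}S$ contains $S_K$ for all these classes, and let $U\in\mathcal U(S)$. Every identity of $U$ over $A$ is regular, and its consequences in $\mathcal F$ hold in every $S_K$. By $(*)$, the identity holds in $V$. Hence $U$ contains the $V$-free semigroup on $A$.

In SEM this applies to every finite $A$. In FG, choose $A$ so that the $V$-free semigroup on $A$ generates $V$. There are then finitely many classes $K$, all rational, and we take $S=\prod_K S_K$. In both cases $V\subseteq U$. ∎

**Theorem 5.2.** *The set of identities of $P$ is readable, and so is the set of identities of $P^\partial$.*

*Proof.* We apply Lemma 5.1 six times. In each step, $K\subseteq A^+$ is closed under the identity $\varepsilon$ under consideration, and $p\approx q$ is as in $(*)$.

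**Step 1.** Call a word *connected* if it has length at least 2 and is not a product of two words with disjoint contents. Let $\mathcal F_1$ consist of the regular identities with both sides connected.

Take a letter $z\notin A$. Suppose that an instance $\xi(u)$ of a side of $\varepsilon$ lies in $A^+z^+$. Write $u=u'xu''$, where $x$ is the first letter whose image contains $z$. If $\xi(x)\in z^+$, then $u'$ is non-empty and shares no letter with $xu''$. Otherwise $u'$, $x$ and $u''$ have pairwise disjoint contents. Both cases contradict connectedness.

So an instance occurring in a word of $Kz^+$ lies entirely in the prefix from $K$ or entirely in the power of $z$. Hence $Kz^+$ is $\varepsilon$-closed. Put $S_K=\operatorname{Syn}(Kz^+)$ and $\mathcal F=\mathcal F_0$. By Lemma 4.2, $S_K\models pz^a\approx qz^b$, so $q\in K$.

**Step 2.** Let $\mathcal F_2$ consist of the regular identities whose sides each end with the square of a letter.

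Let $A=\{x_1,\dots,x_n\}$ and $d=y'yx_1\cdots x_ny$, where $y,y'$ are new letters. No square factor of a word of $Kd$ ends inside $d$: it cannot contain $y'$, and $yx_1\cdots x_ny$ is square-free. Hence $Kd$ is $\varepsilon$-closed.

The words $pd$ and $qd$ are connected, so the consequence $pd\approx qd$ lies in $\mathcal F_1$. Thus $S_K=\operatorname{Syn}(Kd)$ satisfies $(*)$ with $\mathcal F=\mathcal F_1$.

**Step 3.** Say that $w$ has a *square tail* if $w=w'xx$, where $w'$ may be empty and does not contain the letter $x$. Let $\mathcal F_3$ consist of the regular identities $u\approx v$ with $\tau(u)=\tau(v)=*$ in which neither side has a square tail.

Take $z\notin A$. Suppose that an instance $\xi(u)$ in a word of $Kzz$ ends with $z$. The last letter $x$ of $u$ is repeated, and each copy of $\xi(x)$ ends with $z$. So $x$ occurs exactly twice, $\xi(x)=z$, and the two occurrences are adjacent. Then $u$ has a square tail, a contradiction. The same applies to $v$.

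Hence $Kzz$ is $\varepsilon$-closed. Since $pzz\approx qzz$ lies in $\mathcal F_2$, we can take $S_K=\operatorname{Syn}(Kzz)$ and $\mathcal F=\mathcal F_2$.

**A construction for Steps 4 and 6.** Let $\varepsilon$ be $us\approx vs$, where $u\approx v$ is regular and does not involve the letter $s$. If a language $M$ is closed under $u\approx v$, then $My$ is $\varepsilon$-closed for every letter $y$.

Let $B=A\cup\{z\}$ with $z\notin A$. The following languages are closed under $u\approx v$:

- $K_x=\{w\in A^+:wx\in K\}$, for $x\in A$;
- $C^+$, for non-empty $C\subseteq B$;
- $T_x=\{w\in B^+:\tau(w)=x\}$, for $x\in A$, provided that $P\models u\approx v$.

Let $S_K$ be the product of the semigroups $\operatorname{Syn}(My)$, where $y\in A$ and $M$ runs through this list. The $T_x$ are included only when $P\models u\approx v$. We will always take $\mathcal F\supseteq\mathcal F_0^\partial$, so that $S_K\models z^ap\approx z^bq$.

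The languages $C^+y$ show that $p=p_0x$ and $q=q_0x$ for a common letter $x$, with $\operatorname{con}(p_0)=\operatorname{con}(q_0)$. Since $p\ne q$, the words $p_0,q_0$ are non-empty. If $P\models u\approx v$, the third family of languages also gives $\tau(p_0)=\tau(q_0)$.

Put $y=x$ if $x$ occurs in $p_0$, and otherwise let $y$ be any letter of $p_0$. Then
$$p_0y\approx q_0y \tag{1}$$
is a consequence of $p\approx q$, and both its sides have $\tau=*$. If (1) lies in $\mathcal F$, then it holds in $\operatorname{Syn}(K_xy)$. Since $p_0\in K_x$, this gives $q_0\in K_x$, that is, $q\in K$. So it suffices to check that (1) lies in $\mathcal F$.

**Step 4.** Let $\mathcal F_4$ consist of the identities $us\approx vs$ as above with $P\models u\approx v$.

The word $p_0y$ has a square tail exactly when $\tau(p_0)=y$. Since $\tau(p_0)=\tau(q_0)$, either both sides of (1) have square tails or neither does. So (1) lies in $\mathcal F_2\cup\mathcal F_3$, and we take $\mathcal F=\mathcal F_0^\partial\cup\mathcal F_2\cup\mathcal F_3$.

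**Step 5.** Let $\mathcal F_5$ consist of all regular identities $u\approx v$ with $\tau(u)=\tau(v)=*$.

Take $s\notin A$. No instance of $u$ or $v$ in a word of $Ks$ ends at $s$, so $Ks$ is $\varepsilon$-closed. Put $S_K=\operatorname{Syn}(Ks)\times P$ and $\mathcal F=\mathcal F_0^\partial\cup\mathcal F_4$. Then $S_K\models\varepsilon$.

By Lemma 4.2, $P\models z^ap\approx z^bq$, so $P\models p\approx q$. Hence $ps\approx qs$ lies in $\mathcal F_4$ and holds in $S_K$. Therefore $q\in K$.

**Step 6.** Let $\mathcal F_6$ consist of all identities $us\approx vs$ where $u\approx v$ is regular and does not involve $s$. The identity (1) lies in $\mathcal F_5$, so we take $\mathcal F=\mathcal F_0^\partial\cup\mathcal F_5$.

The identities of $P$ are those in $\mathcal F_5\cup\mathcal F_6$, together with the trivial identities $s\approx s$. The statement for $P^\partial$ follows by duality. ∎

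## 6. Nilpotent varieties

**Proposition 6.1.** *Every regular identity $p\approx q$ in which neither side strictly divides the other is readable.*

*Proof.* Let $A=\operatorname{con}(p)$. We may assume that $p\neq q$.

**Case 1: $q=\pi p$ with $\pi\in\operatorname{Sym}(A)$, and $p$ is not linear.** If the first or last letter of $p$ is repeated, Theorem 5.2 applies.

Otherwise, rearrange $p$ into a word $r$ with the same first letter and with $\tau(r)=*$. The words $p$ and $r$ are incomparable. The identity $p\approx r$ holds in $P^\partial$, and $r\approx\pi r$ holds in $P$. So, in the layer of $p,r$, the largest $N_\rho$ satisfying both identities is definable. Call it $N$.

The relation $\rho_N$ restricts to $\langle p,\pi p\rangle$ on the orbit of $p$. Applying Lemma 2.2(ii) to $N$ in the layer of $p$ alone therefore defines $N_{\langle p,\pi p\rangle}$.

**Case 2: $p$ and $q$ are incomparable.** Then neither word is linear, and $|A|\ge2$.

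Suppose first that $|A|\ge3$. Consider the following property of a matching $\rho$, which is definable by Case 1:

> for each transposition $\sigma$, every $V$ with $\rho\subseteq\rho_V$ that satisfies $q\approx\sigma q$ also satisfies $p\approx\sigma p$.

The matching $\langle p,q\rangle$ has this property. The class of $p$ in $\langle p,\pi q\rangle\vee\langle q,\sigma q\rangle$ is
$$\{p,\ \pi q,\ \pi\sigma q,\ \pi\sigma\pi^{-1}p\}.$$
So if $\langle p,\pi q\rangle$ has the property, then $\pi$ commutes with all transpositions, and $\pi=1$.

Now let $A=\{x,y\}$. By Theorem 5.2, we may assume that the identity fails in both $P$ and $P^\partial$. Its sides are then equivalent, in some order, to $xy^a$ and $y^bx$ with $a,b\ge2$. If $a\ne b$, the shorter word divides the longer one, so $a=b$.

The two matchings are $\langle xy^a,x^ay\rangle$ and $\langle xy^a,y^ax\rangle$. The first forces the readable identity $xy^as\approx x^ays$. The second does not, as the cyclic group of order $a$ shows. Hence both matchings are definable.

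**Case 3: $p$ and $q$ are linear, of length $n\geq 2$.** Let $S_n$ act on the right on words of length $n$ by permuting positions. The relations $\rho$ on the layer of $p$ correspond to the subgroups $H=\{h:(p,ph)\in\rho\}$ of $S_n$.

Let $w,w'$ have length $n$. The identity $w\approx w'$ holds in all $V\in L$ with $\rho\subseteq\rho_V$ if and only if $w'\in wH$. Indeed, identifying the words in each $H$-orbit, and identifying all words longer than $n$, gives a fully invariant congruence.

By Cases 1 and 2, the finitely many regular identities between non-linear words of length $n$ over $A$ are readable. The relation with $H=S_n$ is definable as the largest one. So it suffices to show that a proper subgroup is determined by its orbits on non-linear words.

Suppose that proper subgroups $H,H'$ have the same such orbits, and that $h\in H\setminus H'$. For a transposition $t=(i\,j)$, a word of pattern $e^n_{ij}$ has stabilizer $\{1,t\}$. Hence $th\in H'$ for every transposition $t$. So $H'$ contains all products $tt'$ of two transpositions, and $H'$ is the alternating group.

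Then $H'$, and therefore $H$, has an orbit of size $n!/2$. So $H$ is also the alternating group, which contradicts the choice of $h$. ∎

**Corollary 6.2.** *For each identity, the set of nilpotent varieties satisfying it is definable. Every nilpotent variety is definable.*

*Proof.* An identity $p\approx q$ is either covered by Proposition 6.1 or, by Lemma 2.1, equivalent in nilpotent varieties to $p\approx0$ and $q\approx 0$. A nilpotent variety is the largest nilpotent variety satisfying a finite basis of its identities. ∎

## 7. Proofs of the theorems

**Lemma 7.1.** *Let $V\supseteq\mathrm{SL}$, and let $p\approx q$ be regular. Suppose that $V$ satisfies every consequence of $p\approx q$ that holds in $P$ or in $P^\partial$. Then $V\models p\approx q$ in each of the following cases:*

*(i) $V$ contains $P$ or $P^\partial$;*

*(ii) $V$ is generated by weakly reductive semigroups;*

*(iii) $V$ is periodic and $\operatorname{Nil}(V)\models p\approx q$.*

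*Proof.* For a new letter $z$, the hypothesis gives
$$V\models pz\approx qz,\qquad V\models zp\approx zq. \tag{2}$$
This proves (ii).

If $P\in V$, then (2) shows that $P\models zp\approx zq$. So $P\models p\approx q$, and the hypothesis applies to $p\approx q$ itself. Together with the dual argument, this proves (i).

For (iii), we may now assume that $V$ contains neither $P$ nor $P^\partial$. Let $F$ be the $V$-free semigroup of countable rank, and let $I$ be the ideal generated by its idempotents. Then $F/I$ is free in $\operatorname{Nil}(V)$. So either $p=q$ in $F$, or both $p$ and $q$ lie in $I$.

We claim that $w\in wF$ for every $w\in I$. It suffices to prove this for $w=eb$, where $e$ is idempotent and $b\in F^1$. As $P\notin V$, the variety $V$ satisfies a regular identity $u\approx v$ with $\tau(u)=s\ne\tau(v)$ for some letter $s$.

Substitute $w$ for $s$ and $e$ for all other letters. Since $ew=w$, the left side becomes $w$. If $v$ does not end with $s$, the right side becomes $w^ke$ with $k\ge1$. If $v$ ends with $s$, it becomes $w^k$ with $k\ge2$. This proves the claim. Dually, $w\in Fw$ for every $w\in I$.

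So if $p,q\in I$, there are $a,b\in F$ with $p=ap$ and $q=qb$. By (2), in $F$ we have
$$p=ap=aq=aqb=apb=pb=qb=q.\qquad∎$$

For $V\in L$ containing SL, let $\mathcal U_V$ be the set of all $U\in L$ such that $\mathrm{SL}\subseteq U$ and every identity of $U$ that holds in $P$ or $P^\partial$ also holds in $V$. Then $V\in\mathcal U_V$, and every identity of a member of $\mathcal U_V$ meets the hypothesis of Lemma 7.1. By Theorem 5.2:

- every automorphism fixing $\mathbf c$ maps $\mathcal U_V$ onto itself;
- $\mathcal U_V$ is definable if the set of identities of $V$ is arithmetical.

Recall also that SL is definable and neutral. So $V$ is definable whenever $V\vee \mathrm{SL}$ is. Likewise, an automorphism fixing $\mathbf c$ and $V\vee\mathrm{SL}$ fixes $V$.

### Proof of Theorem A

Let $L=\mathrm{FG}$ and $V\in L$. We may assume that $\mathrm{SL}\subseteq V$. Choose a finite alphabet $A$ such that the $V$-free semigroup on $A$ generates $V$. The $\operatorname{Nil}(V)$-free semigroup on $A$ is a finite nilsemigroup, so it generates a nilpotent variety $N\subseteq V$.

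Let $U\in\mathcal U_V$ contain $N$. Every identity of $U$ over $A$ holds in $\operatorname{Nil}(V)$, and hence in $V$ by Lemma 7.1(iii). So $V\subseteq U$.

Thus $V$ is the least member of $\mathcal U_V$ containing $N$. The identities of $V$ form a decidable set, and $N$ is definable by Corollary 6.2. Therefore $V$ is definable. It follows that $V$ is definable up to duality without parameters, and that the only automorphisms of FG are the identity and $\partial$.

The compact elements of PV are the pseudovarieties generated by a single finite semigroup. They form an ordered set isomorphic to FG, compatibly with $\partial$. An automorphism of PV permutes the compact elements and is determined by its action on them. So it is the identity or $\partial$.

In the lattice of locally finite varieties, the members of FG are exactly the elements that are not directed joins of strictly smaller elements. Every element is a join of members of FG, so the same conclusion holds. ∎

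### Proof of Theorem B

Let $L=\mathrm{SEM}$, and let $\varphi$ be an automorphism fixing $\mathbf c$. For (a) and (b), we show that each $V\in\mathcal C$ is fixed by $\varphi$, and is definable if it is finitely based. Note that if $V$ is finitely based, then the identities of $V'=V\vee\mathrm{SL}$ are recursively enumerable.

*Conditions 1 and 2.* These conditions pass from $V$ to $V'$. By Lemma 7.1, $V'$ is the least member of $\mathcal U_{V'}$. Both assertions follow.

*Condition 3.* Let $V_0$ be the join of the nilpotent subvarieties of $V$. By Corollary 6.2, $V_0$ is fixed by $\varphi$, and it is definable if $V$ is finitely based.

If $V$ is not periodic, then $V=V_0$. For every periodic $V$, Lemma 7.1(iii) shows that
$$V'\text{ is the least member of }\mathcal U_{V'}\text{ containing }\operatorname{Nil}(V). \tag{3}$$
Under condition 3 we have $\operatorname{Nil}(V)=V_0$, so both assertions follow again.

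*Condition 4.* Fixed elements are closed under arbitrary meets, and definable elements under finite meets. If $V$ is finitely based, finitely many of its non-exceptional identities define it, by compactness. So we may assume that $V$ is defined by one non-exceptional identity $u\approx v$.

If this identity is covered by Theorem 5.2 or Proposition 6.1, then $V$ is definable as the largest variety satisfying it.

Otherwise the identity is not regular or has sides of different lengths, so $V$ is periodic. Moreover, every nilsemigroup satisfying it satisfies $u\approx0$. This is immediate for a non-regular identity, and for a regular one it follows from being non-exceptional. Hence $\operatorname{Nil}(V)$ is the variety defined by $u\approx0$ and $v\approx0$. That variety is the join of the varieties $Z(D)$ it contains, so $V$ satisfies condition 3.

This proves (a) and (b).

For (c), an automorphism fixing every nil-variety fixes $\mathbf c$. It fixes each non-periodic variety, because such a variety is a join of nilpotent ones. It fixes each periodic variety by (3). ∎

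### What remains open

By Lemma 2.1, a nilsemigroup witnessing that an identity is exceptional cannot be locally finite. This is why the method is complete for pseudovarieties.

To prove the full Ježek–McKenzie conjecture, and to show that SEM has only two automorphisms, it would now suffice to prove that each exceptional identity is readable. We do not know whether this is true.

## References

1. M. Grech, Automorphisms of the lattice of equational theories of commutative semigroups, *Trans. Amer. Math. Soc.* 361 (2009), 3435–3462.
2. S. V. Gusev, E. W. H. Lee, B. M. Vernikov, The lattice of varieties of monoids, *Japan. J. Math.* 17 (2022); arXiv:2011.03679.
3. J. Ježek, The lattice of equational theories. Part III: Definability and automorphisms, *Czechoslovak Math. J.* 32 (1982), 129–164.
4. J. Ježek, R. McKenzie, Definability in the lattice of equational theories of semigroups, *Semigroup Forum* 46 (1993), 199–245.
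5. A. Kisielewicz, Definability in the lattice of equational theories of commutative semigroups, *Trans. Amer. Math. Soc.* 356 (2004), 3483–3504.
6. F. Pastijn, The lattice of completely regular semigroup varieties, *J. Austral. Math. Soc. Ser. A* 49 (1990), 24–42.
7. M. Petrich, N. R. Reilly, The modularity of the lattice of varieties of completely regular semigroups and related representations, *Glasgow Math. J.* 32 (1990), 137–152.
8. V. Yu. Shaprynskiĭ, D. V. Skokov, B. M. Vernikov, Cancellable elements of the lattices of varieties of semigroups and epigroups, arXiv preprint (2018); *Comm. Algebra* 47 (2019).
9. L. N. Shevrin, B. M. Vernikov, M. V. Volkov, Lattices of semigroup varieties, *Russian Math. (Iz. VUZ)* 53:3 (2009), 1–28.
10. B. M. Vernikov, Proofs of definability of some varieties and sets of varieties of semigroups, *Semigroup Forum* 84 (2012); arXiv:1009.1239.
11. B. M. Vernikov, M. V. Volkov, Lattices of nilpotent semigroup varieties II, *Izv. Ural. Gos. Univ.* 10 (1998), 13–33 (in Russian).
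12. M. V. Volkov, Modular elements of the lattice of semigroup varieties, *Contrib. General Algebra* 16 (2005), 275–288.
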